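\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{PLANAR CONTACT NETWORKS AND RATIONAL PROBABILITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reliability of a contact network is the probability that its two terminals
are connected when its edges work independently with given probabilities.
I prove that, for any integer $q\ge3$, every fraction $a/q^k\in(0,1)$ is the
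reliability of a planar network with $O_q(k)$ edges, each of probability
$\frac1q$, $\frac2q$, $1-\frac2q$ or $1-\frac1q$. In particular, the $p$-ary
fractions are finitely generated by contact networks for every prime $p$.

More generally, let $S$ be a finite set of rational probabilities which is
invariant under $r\mapsto1-r$ and contains a unit fraction. I prove that planar
networks generate from $S$ the same numbers as arbitrary Boolean functions do.
It follows that every class of rational probabilities finitely generated by
Boolean functions is finitely generated by planar networks.
The main tool is a wheel whose reliability is an affine function of the
probabilities of two of its edges.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we have an unlimited supply of independent random switches of
finitely many kinds. Which probabilities can be obtained \emph{exactly} by
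wiring them into a network with two terminals? If all the switches have
probabilities in
\[
\Gamma_q:=\left\{\,a/q^k\mid k\ge1,\ 0<a<q^k\,\right\},
\]
then the probability that the terminals are connected is also in $\Gamma_q$.
The \emph{finite generation problem} asks whether finitely many kinds of
switches from $\Gamma_q$ suffice to obtain the whole of $\Gamma_q$. It goes
back to work of Skhirtladze in 1961. As far as I know, it has remained open
for all primes $q\ge11$.

In this article I give an affirmative answer for every $q$
(Corollary~\ref{cor:q}). Four kinds of switches suffice, the networks are
planar, and their size is linear in $k$, which is the best possible order.

The main Theorem~\ref{th:main} is more general. A Boolean function can use one
random bit in many places, whereas a switch occupies a single edge of a
network. The theorem says that this restriction does not reduce the set of
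attainable probabilities, provided that the initial rational probabilities
include a unit fraction and are closed under $r\mapsto1-r$.

The difficulty of the problem is arithmetical. For a prime $q$, series and
parallel connections always multiply denominators. To add probabilities one
needs cancellation. In Section~\ref{s:wheel}, I obtain it from a wheel with
$q+1$ spokes. For a suitable choice of the other probabilities, its
reliability as a function of two edges has the form $\alpha+\beta x+\gamma y$,
with no term in $xy$.

Section~\ref{s:dense} shows that series-parallel networks approximate the
required numbers in the real sense and modulo any integer simultaneously. In
Section~\ref{s:cells} the wheel is used to implement a numeration system with
a rational base. This realizes all numbers of one residue class in one
interval. In Section~\ref{s:proofs} a second wheel, with coprime
coefficients, removes both restrictions. Section~\ref{s:closed} treats
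arbitrary finitely generated classes, and Section~\ref{s:size} contains a
lower bound and some questions.

\emph{History.}
Skhirtladze \cite{Sk} generated $\Gamma_2$ and $\Gamma_3$ by series-parallel
networks; see also Wilhelm and Bruck \cite{WB}. Kolpakov proved that
$\Gamma_q$ is finitely generated by series-parallel networks if $q$ has at
least two different prime divisors \cite{K1}, and that $\Gamma_5$ and
$\Gamma_7$ are finitely generated by general contact networks \cite{K2}.
(I could not consult the originals of \cite{Sk,K1,K2}. No proof below depends
on them.)

Zhou, Loh and Bruck \cite{ZLB} considered the switches
$\frac1q,\dots,\frac{q-1}q$. They showed that series-parallel networks then
give all of $\Gamma_q$ if $q$ is divisible by $2$ or $3$, and do not if
$q\ge5$ is a prime.

When arbitrary Boolean functions are allowed, the sets generated by rational
probabilities were completely described by Kolpakov \cite{K3,K4}. Thus the
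description of the set $B(S)$ in Theorem~\ref{th:main} is his in substance.
The new assertion is that networks attain all of it. For recent work on finite
generation by fixed systems of Boolean functions, see the thesis of Trifonova
\cite{T}.

\smallskip
\noindent\textbf{Notation:}
\smallskip

$\Z[1/D]$ -- the ring of rationals whose denominators divide a power of $D$.

$\nu_p(x)$ -- the exponent of a prime $p$ in a rational number $x$.

$1-S$ -- the set $\{1-r\mid r\in S\}$.

\section{\bf Networks and Boolean functions}\label{s:def}

In this section we state the main results. Throughout, $S$ is a nonempty
finite subset of $\Q\cap(0,1)$. We call it \emph{symmetric} if $S=1-S$.

\begin{definition}
A \emph{network} is a finite connected multigraph with two different
\emph{terminals} $o,o'$, in which every edge \emph{works} with a prescribed
probability from $(0,1)$, independently of the others. Its \emph{reliability}
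is the probability that working edges connect $o$ with $o'$. A network is
\emph{planar} if the graph with an additional edge $oo'$ is planar.
\end{definition}

\begin{definition}
Let $N(S)$ be the set of reliabilities of networks whose edge probabilities
lie in $S$, and let $K(S)$ be the subset given by planar networks. Let $B(S)$
be the set of numbers $\Pr\{f(X_1,\dots,X_k)=1\}$, where $f$ is a nonconstant
Boolean function and the $X_i$ are independent bits with $\Pr\{X_i=1\}\in S$.
\end{definition}

Clearly, $K(S)\subset N(S)\subset B(S)$. We use two standard operations on
planar networks.

\emph{Substitution.} An edge of probability $x$ can be replaced by a planar
network of reliability $x$. This preserves planarity and reliability. In
particular, $K(S)$ is closed under the series and parallel connections $xy$
and $x+y-xy$.

\emph{Duality.} Add the edge $oo'$, pass to the plane dual, and delete the
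edge dual to $oo'$, taking its ends as the new terminals. Let a dual edge work
exactly when the original edge fails. The new terminals are connected exactly
when the old ones are not. Hence, for symmetric $S$, we have $K(S)=1-K(S)$,
and $z$ and $1-z$ require the same number of edges.

Let $D$ be the least common denominator of the elements of $S$, and let
$R=\Z[1/D]$. All congruences below are taken in $R$, unless stated otherwise.
Any nonzero ideal of $R$ equals $MR$ for a unique positive integer $M$ coprime
to $D$, and $R/MR=\Z/M\Z$. For a prime $p\nmid D$, we say that $p$ divides
$x\in R$ if $\nu_p(x)>0$. The \emph{level} $\lev(z)$ of $z\in R$ is the least
$k\ge0$ with $D^kz\in\Z$.

\begin{definition}
Let $m=m(S)$ be the positive integer coprime to $D$ such that the numbers
$r(1-r)$, $r\in S$, generate the ideal $mR$. Let $E$ be the smallest subset of
$R/mR$ which contains the residues of the elements of $S$ and is closed under
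multiplication and under $x\mapsto1-x$. Set
\[
\Gamma(S):=\{\,z\in R\cap(0,1)\mid z\bmod m\in E\,\}.
\]
\end{definition}

The set $E$ contains $0$ and $1$ and consists of idempotents. The residue $2$
is idempotent only for $m\le2$. Therefore $\Gamma(S)=\Gamma_D$ if and only if
$m\le2$.

\begin{theorem}\label{th:main}
Let $S$ be symmetric and contain $1/q$ for some integer $q\ge2$. Then
\[
K(S)=N(S)=B(S)=\Gamma(S).
\]
\end{theorem}

For example, let $S=\{\frac1q,1-\frac1q\}$. Then $m=q-1$ and $E=\{0,1\}$. So a
fraction $a/q^k\in(0,1)$ is the reliability of a network with these switches
if and only if $a\equiv0$ or $1\pmod{q-1}$.

\begin{theorem}\label{th:size}
Let $S$ be as in Theorem~\ref{th:main}, and let $m(S)\le2$. Then there is a
constant $c(S)$ such that every $z\in\Gamma_D$ is the reliability of a planar
network with at most $c(S)\lev(z)$ edges, all with probabilities in $S$.
\end{theorem}

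\begin{corollary}\label{cor:q}
Let $S_2=\{\frac12\}$, and let $S_q=\{\frac1q,\frac2q,1-\frac2q,1-\frac1q\}$
for $q\ge3$. Every fraction $a/q^k\in(0,1)$ is the reliability of a planar
network with $O_q(k)$ edges whose probabilities lie in $S_q$.
\end{corollary}

\begin{proof}
Here $D=q$. For $q=2$ we have $m=1$. For $q\ge3$ the ideal $mR$ contains $q-1$
and $2(q-2)$, and hence contains $2$.
\end{proof}

A network over $S_q$ with $k$ edges has reliability of level at most $k$. So
the linear order cannot be improved.

The theorems are proved in Section~\ref{s:proofs}. One inclusion is easy.

\begin{lemma}\label{l:easy}
We have $B(S)\subset\Gamma(S)$.
\end{lemma}

\begin{proof}
An element of $B(S)$ is a sum of products
$\pi_\sigma=\prod_i r_i^{\sigma_i}(1-r_i)^{1-\sigma_i}$, with $r_i\in S$, over
some set of binary vectors $\sigma$. The residue of each $\pi_\sigma$ lies in
$E$, and $\pi_\sigma\pi_{\sigma'}\equiv0\pmod m$ for $\sigma\ne\sigma'$. Hence
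$\sum\pi_\sigma\equiv1-\prod(1-\pi_\sigma)\pmod m$, and this residue lies
in $E$.
\end{proof}

In Sections \ref{s:wheel}--\ref{s:proofs} we fix a symmetric set $S$
containing $1/q$, and write $K=K(S)$. We assume that $q\ge3$. This loses
nothing: if $\frac12\in S$, then $m=1$, and we may adjoin $\frac14$ and
$\frac34$ to $S$ at the cost of two edges for each use.

Let $P$ be the smallest set containing $S$ and closed under multiplication and
under $x\mapsto1-x$. Then $P\subset K\subset\Gamma(S)$.

\section{\bf A wheel with affine reliability}\label{s:wheel}

Set $n=q-1$. Let $t_1,\dots,t_n\in(0,1)$ be such that $nt_1<1$ and
\begin{equation}\label{eq:f}
f_j:=\frac{(1+t_j)\,t_{j+1}}{t_j}<1\qquad\text{for }1\le j<n.
\end{equation}

\begin{definition}
The \emph{wheel} with parameters $t_1,\dots,t_n$ is the network with vertices
$o,o',v_0,\dots,v_n$ and the following edges:
\[
\renewcommand{\arraystretch}{1.3}
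\begin{array}{|c||c|c|c|c|c|c|c|}\hline
\text{edge}&ov_0&v_0v_1&ov_j&v_jv_{j+1}&v_no'&ov_n&v_0o'\\ \hline
\text{probability}&n/q&nt_1&1-f_j&1-t_{j+1}&t_1&x&y\\ \hline
\end{array}
\]
Here $1\le j<n$. Denote its reliability by $F(x,y)$. We also allow $x=0$ or
$y=0$, meaning that the corresponding edge is deleted. The graph then remains
connected.
\end{definition}

After adding the edge $oo'$ we obtain the usual wheel graph, with hub $o$ and
rim $v_0v_1\dots v_no'$. So the network is planar.

For $1\le j\le n$, let $\Phi_j$ be the subgraph formed by the path
$v_0\dots v_j$ and the spokes $ov_0,\dots,ov_{j-1}$. Let $d_j\in(0,1)$ be the
probability that $v_j$ is not connected with $o$ in $\Phi_j$. Clearly,
\begin{equation}\label{eq:d}
d_{j+1}=t_{j+1}+(1-t_{j+1})f_jd_j .
\end{equation}

\begin{theorem}\label{th:wheel}
We have
\begin{equation}\label{eq:F}
F(x,y)=t_1-t_1d_n(1-x)+Cy,\qquad\text{where}\quad
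C=\Bigl(1-\frac1q\Bigr)\prod_{j=1}^n(1-t_j^2).
\end{equation}
\end{theorem}

\begin{proof}
Consider the following probabilities in $\Phi_j$:
\begin{align*}
a_j&=\Pr\{\text{$v_0$ is connected with $v_j$ but not with $o$}\},\\
b_j&=\Pr\{\text{$v_0$ is connected with $o$ but not with $v_j$}\},\\
c_j&=\Pr\{\text{$v_0$ is connected with both}\}.
\end{align*}
Set $\tau_j=a_j+b_j+c_j$. Then
\[
a_1=\frac nq\,t_1,\qquad b_1=\frac nq\,(1-nt_1),\qquad\tau_1=\frac nq\,(1+t_1).
\]
After the spoke $ov_j$ is added to $\Phi_j$, the numbers $a_j,b_j,\tau_j$
become $f_ja_j$, $f_jb_j$, $\tau_j$. In particular, $v_0$ is then connected
with $o$ with probability $\tau_j-f_ja_j$. Adding the edge $v_jv_{j+1}$ and
writing $t=t_{j+1}$, we obtain
\begin{equation}\label{eq:rec}
\begin{gathered}
a_{j+1}=(1-t)f_ja_j,\qquad \tau_{j+1}=\tau_j-tf_ja_j,\\
b_{j+1}=(1-t)f_jb_j+t(\tau_j-f_ja_j).
\end{gathered}
\end{equation}
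We show by induction that
\begin{equation}\label{eq:inv}
(1+t_j)a_j=t_j\tau_j\qquad\text{and}\qquad\frac{b_j}{a_j}=\frac1{t_1}-q+j .
\end{equation}
This holds for $j=1$. If it holds for some $j<n$, then \eqref{eq:f} gives
$f_ja_j=t\tau_j$, and \eqref{eq:rec} becomes
\[
a_{j+1}=t(1-t)\tau_j,\qquad\tau_{j+1}=(1-t^2)\tau_j,\qquad
b_{j+1}=\frac{b_j}{a_j}\,a_{j+1}+a_{j+1}.
\]
This proves \eqref{eq:inv}, and shows also that $(1-t_1)\tau_n=C$. For $j=n$,
formula \eqref{eq:inv} gives
\begin{equation}\label{eq:bal}
t_1b_n=(1-t_1)a_n .
\end{equation}

Without the edge $v_0o'$ the reliability equals $t_1(1-d_n(1-x))$. This edge
has no effect if, in $\Phi_n$, the vertex $v_0$ is connected with neither $o$
nor $v_n$. Conditionally on the events defining $a_n$, $b_n$, $c_n$, its
presence increases the reliability by $x(1-t_1)$, $1-xt_1$, $1-t_1$,
respectively. Thus the coefficient of $y$ in $F$ is
\[
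x\bigl((1-t_1)a_n-t_1b_n\bigr)+b_n+(1-t_1)c_n .
\]
By \eqref{eq:bal} the first term vanishes and $b_n=(1-t_1)(a_n+b_n)$. So the
coefficient equals $(1-t_1)\tau_n=C$.
\end{proof}

For example, for $q=3$, $t_1=\frac13$ and $t_2=\frac29$, we get
\[
F(x,y)=\frac{287+442\,x+1232\,y}{2187}.
\]

\begin{definition}
A wheel is \emph{realizable} if the numbers $nt_1$, $t_1,\dots,t_n$,
$f_1,\dots,f_{n-1}$ belong to $K$.
\end{definition}

For a realizable wheel, the coefficients of $F$ lie in $R$. By substitution
and duality, $F(x,y)\in K$ for all $x,y\in K\cup\{0\}$. Apart from the
networks for $x$ and $y$, this uses a fixed number of edges.

\begin{lemma}\label{l:first}
A realizable wheel exists.
\end{lemma}

\begin{proof}
Take $t_1=1/q$ and $t_{j+1}=t_j(1-t_j)$. Then $nt_1=1-1/q$ and $f_j=1-t_j^2$.
All these numbers lie in $P$.
\end{proof}

\section{\bf Approximation by series-parallel networks}\label{s:dense}

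\begin{definition}
A \emph{cell} is a set $(y_0+\mu R)\cap J$, where $y_0,\mu\in R$, $\mu\ne0$,
and $J$ is a nonempty open real interval, called the \emph{interval of the
cell}.
\end{definition}

Since $\mu R$ is dense in the real line, a cell meets every open subinterval
of $J$. The intersection of two cells is a cell or is empty. Thus the cells
form a base of a topology on $R$. From now on, the words ``open'' and
``dense'' for subsets of $R$ refer to this topology. The set $\Gamma(S)$ is
open. For $\alpha,\beta\in R$ with $\beta\ne0$, the map
$y\mapsto\alpha+\beta y$ is continuous and takes cells onto cells.

\begin{proposition}\label{p:dense}
The set $P$ is dense in $\Gamma(S)$.
\end{proposition}

\begin{proof}
Let $M$ be a positive multiple of $m$ coprime to $D$, and let $\overline P$ be
the image of $P$ in $\Z/M\Z$. We first show that $\overline P$ is the full
preimage of $E$.

The set $T=\{x\mid\overline P+x=\overline P\}$ is a subgroup of $\Z/M\Z$, and
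hence an ideal. If $u\in\overline P$ is a unit, then $u^{-1}$ is a power of
$u$ and lies in $\overline P$. The identity
\[
1-u(1-u^{-1}x)=x+1-u
\]
then shows that $1-u\in T$.

Let $r\in S$. Choose $L\ge1$ such that $e=r^L$ and $e'=(1-r)^L$ are idempotent
modulo $M$. Modulo any prime power dividing $M$, we have $e=1$ if $r$ is a
unit, and $e=0$ otherwise. So $1-(1-r)e$ is a unit lying in $\overline P$, and
$(1-r)e\in T$. Similarly, $re'\in T$. Moreover, $(1-e)(1-e')=0$, since no
prime divides both $r$ and $1-r$. Therefore
\[
r(1-r)=r(1-r)(e+e'-ee')\in T .
\]
It follows that $m\in T$. The image of $P$ modulo $m$ is $E$, so the assertion
about $\overline P$ follows.

It remains to show that, for $x_0\in P$ and an open interval $J\subset(0,1)$,
the cell $(x_0+MR)\cap J$ meets $P$. There are arbitrarily small numbers
$\eta=q^{-L}$ with $\eta\equiv1\pmod M$. The numbers
\[
\bigl(1-(1-x_0)\eta\bigr)\bigl(1-\eta(1-\eta)\bigr)^i,\qquad i=0,1,2,\dots,
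\]
lie in $P$ and are congruent to $x_0$ modulo $M$. They start above $1-\eta$
and decrease to $0$ by steps smaller than $\eta$. For small $\eta$, one of
them lies in $J$.
\end{proof}

\section{\bf Cells consisting of reliabilities}\label{s:cells}

\begin{definition}
A cell $\mathcal U\subset K$ is \emph{good} if every $z\in\mathcal U$ is the
reliability of a planar network over $S$ with $O(\lev(z))$ edges. The implied
constant may depend on $\mathcal U$.
\end{definition}

We will use the following observation. Fix $\alpha,\beta\in\Q$. Then
\begin{equation}\label{eq:lev}
\lev(\alpha+\beta z)\le\lev(z)+O(1)\qquad
\text{whenever $z$ and $\alpha+\beta z$ lie in $R$}.
\end{equation}
Indeed, choose $k$ so that $D^k\alpha$ and $D^k\beta$ have denominators
coprime to $D$. Then $D^{k+\lev(z)}(\alpha+\beta z)$ is an element of $R$ with
denominator coprime to $D$, that is, an integer.

The next proof uses a standard digit expansion in a rational base;
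cf.\ \cite{AFS}.

\begin{proposition}\label{p:good}
A good cell exists.
\end{proposition}

\begin{proof}
\emph{Step 1: the base and the digits.}
Let $L\ge1$ be divisible by $p-1$ for all primes $p\mid D$, and set
\[
\omega=\prod_{r\in S}\bigl(1-r^L(1-r^L)\bigr)\in P .
\]
For $p\mid D$, a factor has negative $p$-adic valuation if $\nu_p(r)<0$, and
is congruent to $1$ modulo $p$ otherwise. Hence $\nu_p(\omega)<0$ for all
$p\mid D$.

Fix a realizable wheel, and write $F(x,y)=F_0+F_1x+Cy$ with positive
$F_0,F_1,C\in R$. Choose $k$ so large that the irreducible fraction
\[
\gamma:=C\omega^k=g/h\in(0,1)
\]
satisfies $D\mid h$. Fix an integer $H\ge h/(1-\gamma)$.

We have $F(F(0,x),F(x',0))=F_0(1+F_1+C)+F_1C(x+x')$. Iterate this operation
along a complete binary tree with at least $2H$ leaves, and set the surplus
variables to $0$. Substitute the result for the first argument of $F$, and
$\omega^ky$ for the second. We obtain positive $\alpha,\mu\in R$ such that
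\[
\alpha+\mu(x_1+\dots+x_{2H})+\gamma y\in K\qquad
\text{for all }x_1,\dots,x_{2H},y\in K\cup\{0\}.
\]
Put $\delta=\mu\omega^l$, with $l$ so large that $1/\delta$ and
$\alpha/\delta$ have denominators coprime to $D$. Taking
$x_i\in\{0,\omega^l\}$, we see that each of the maps
\[
y\mapsto\alpha+j\delta+\gamma y,\qquad j=0,1,\dots,2H,
\]
sends $K\cup\{0\}$ to $K$ at the cost of a bounded number of edges. Apply $N$
of these maps, starting from $0$. It follows that all the numbers
\begin{equation}\label{eq:digits}
\alpha_N+\delta\sum_{i=0}^{N-1}j_i\gamma^i,\qquad\text{where}\quad
\alpha_N=\alpha\sum_{i=0}^{N-1}\gamma^i,\quad0\le j_i\le2H,
\end{equation}
are realized with $O(N)$ edges.

\emph{Step 2: expansions.}
Every $\xi\in h^{1-N}\Z$ with $H\le\xi\le2H$ can be written as
$\sum_{i<N}j_i\gamma^i$ with integers $0\le j_i\le2H$. Indeed, as $g$ is
coprime to $h$, we can choose successively
$j_{N-1},\dots,j_1\in\{0,\dots,h-1\}$ so that
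\[
\xi-j_{N-1}\gamma^{N-1}-\dots-j_i\gamma^i\in h^{1-i}\Z .
\]
The final remainder $j_0$ is an integer. The subtracted sum is less than
$h/(1-\gamma)\le H$, so $0\le j_0\le2H$.

\emph{Step 3: the cell.}
Since $\alpha_{N+1}=\alpha+\gamma\alpha_N$ and $R/\delta R$ is finite, the
sequence $\alpha_N$ is eventually periodic modulo $\delta$. In the real sense
it increases to a limit $\alpha_\infty$. Hence there are $y_0\in R$ and an
infinite arithmetic progression of indices $N$ for which
\[
\alpha_N\equiv y_0\pmod\delta\qquad\text{and}\qquad
0<\alpha_\infty-\alpha_N<H\delta/2 .
\]
Let $z$ belong to the cell
\[
(y_0+\delta R)\cap\bigl(\alpha_\infty+H\delta,\ \alpha_\infty+\tfrac32H\delta\bigr).
\]
Take the least $N>\lev(z)$ in the progression, so that $N=\lev(z)+O(1)$. Then
$\xi=(z-\alpha_N)/\delta$ lies in $R$, and $H<\xi<2H$. Further,
$h^{N-1}z\in\Z$ and $h^{N-1}\alpha_N\in\alpha\Z$. By the choice of $\delta$,
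the denominator of $h^{N-1}\xi\in R$ is coprime to $D$. So $h^{N-1}\xi$ is an
integer. By Step~2, the number $z$ has the form \eqref{eq:digits}.
\end{proof}

\begin{corollary}\label{c:cells}
{\rm(a)} Every cell contained in $\Gamma(S)$ contains a good cell.

{\rm(b)} Every real $\theta\in(0,1)$ lies in the interval of a good cell.

{\rm(c)} Let $\mathcal V$ be a cell, and let $\beta_1,\beta_2\in R$ be such
that $\beta_1\mathcal V$ and $\beta_2\mathcal V$ are contained in $\Gamma(S)$.
Then there is $\lambda\in\mathcal V$ with $\beta_1\lambda,\beta_2\lambda\in K$.
\end{corollary}

\begin{proof}
For $x,w\in P$, the maps $y\mapsto wy$ and $y\mapsto x+(1-x)wy$ are given by
series and parallel connections. By \eqref{eq:lev}, applied to their inverses,
they take good cells to good cells.

(a) Let $(y_0+\mu R)\cap J\subset\Gamma(S)$. By Proposition~\ref{p:dense} this
cell contains some $x\in P$, and there is an arbitrarily small $w\in P$ with
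$w\equiv0\pmod{m\mu}$. Then $y\mapsto x+(1-x)wy$ takes any good cell into the
given one.

(b) By (a), there is a good cell $\mathcal U$ with interval
$J\subset(\theta,1)$. By Proposition~\ref{p:dense}, there is $w\in P$ with
$\theta/w\in J$. Take the cell $w\,\mathcal U$.

(c) By (a), the cell $\beta_1\mathcal V$ contains a good cell. Its preimage in
$\mathcal V$ is nonempty and open, and so contains a cell $\mathcal V'$. Now
apply (a) to $\beta_2\mathcal V'$.
\end{proof}

\section{\bf Proofs of the main theorems}\label{s:proofs}

We are going to write a given $z$ as $F(x,y)$, with $y$ in a good cell and $x$
chosen to satisfy a congruence. For this we need wheels whose coefficients
$t_1d_n$ and $C$ have no unwanted common prime divisors.

\begin{lemma}\label{l:coprime}
Let $M_1,M_2$ be positive integers, with $M_1$, $M_2$, $D$ pairwise coprime
and $M_1R\cap(0,1)\subset\Gamma(S)$. Let $t_1\in\frac1qP$ be invertible modulo
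$M_2$. Then there is a realizable wheel with parameters $t_1>t_2>\dots>t_n$
such that

{\rm(i)} $t_j\equiv0\pmod{M_1}$ for $j\ge2$;

{\rm(ii)} no prime $p\nmid DM_1$ divides both $t_1d_n$ and
$M_2\prod_{j=1}^n(1-t_j^2)$.
\end{lemma}

\begin{proof}
Both $t_1$ and $nt_1=(1-1/q)\,qt_1$ lie in $P$. Suppose that $t_1,\dots,t_j$
are already chosen. They determine $d_j\in R$. Let $\Pi_j$ be the set of
primes $p\nmid DM_1$ dividing $M_2\prod_{i\le j}(1-t_i^2)$. We maintain the
property that no prime of $\Pi_j$ divides $t_j$. It holds for $j=1$.

For $j<n$, set $\rho_j=t_j+2(1+t_j)d_j>0$. Let $\Pi_j'$ consist of $\Pi_j$
together with the primes $p\nmid DM_1$ which divide $\rho_j$ but not $t_j$.
By the Chinese remainder theorem, the conditions
\[
0<\lambda<\tfrac12,\qquad\lambda\equiv0\pmod{M_1},\qquad
t_j\lambda\equiv1\pmod p\quad\text{for all }p\in\Pi_j'
\]
define a cell $\mathcal V$. The cells $t_j\mathcal V$ and $(1+t_j)\mathcal V$
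lie in $M_1R\cap(0,1)$. By Corollary~\ref{c:cells}(c), we can choose
$\lambda\in\mathcal V$ so that
\[
t_{j+1}:=t_j\lambda\in K\qquad\text{and}\qquad f_j=(1+t_j)\lambda\in K .
\]
For $p\in\Pi_{j+1}$ we have $t_{j+1}\equiv\pm1\pmod p$, so the required
property is preserved. This gives a realizable wheel satisfying (i).

Let $p\in\Pi_n$. Since $p$ does not divide $t_n$, it divides none of
$t_1,\dots,t_n$. It remains to show that $p$ does not divide $d_n$. Recall
that $n\ge2$. If $t_n\equiv1\pmod p$, then $d_n\equiv1\pmod p$ by
\eqref{eq:d}. Otherwise $p\notin\Pi'_{n-1}$. Hence $t_n\equiv-1\pmod p$, and
$p$ does not divide $\rho_{n-1}$. By \eqref{eq:f} and \eqref{eq:d},
\[
t_{n-1}d_n=t_{n-1}t_n+(1-t_n)(1+t_{n-1})\,t_nd_{n-1}
\equiv-\rho_{n-1}\not\equiv0\pmod p.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:reduce}
For any real $\theta\in(0,\frac12]$, there are a good cell
$\mathcal U=(y_0+MR)\cap J$ and a number $\varepsilon>0$ with the following
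property. Consider a realizable wheel with all $t_j<\varepsilon$. Let $z\in R$
and $x\in K$ satisfy $|z-\theta|<\varepsilon$ and
\begin{equation}\label{eq:cong}
z-t_1+t_1d_n(1-x)\equiv Cy_0\pmod{CM}.
\end{equation}
Then $z=F(x,y)$ for some $y\in\mathcal U$. In particular, $z\in K$.
\end{lemma}

\begin{proof}
Since $q\ge3$, we have $\theta':=\theta/(1-1/q)\in(0,1)$. By
Corollary~\ref{c:cells}(b), there is a good cell with $\theta'\in J$. By
\eqref{eq:F}, the equation $z=F(x,y)$ means that
\[
y=\frac{z-t_1+t_1d_n(1-x)}{C}.
\]
As $\varepsilon\to0$, this number tends to $\theta'$ uniformly in $z$, $x$ and
the wheel. So $y\in J$ for small $\varepsilon$. Condition \eqref{eq:cong} says
that $y\in y_0+MR$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:size}}]
Here $\Gamma(S)=R\cap(0,1)$. Let $\theta\in[\frac1{2q},\frac12]$, and take
$\mathcal U$ and $\varepsilon$ from Lemma~\ref{l:reduce}. Let $M_1=1$, and let
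$M_2$ be the product of the primes $p\nmid D$ dividing $(q-1)M$. By
Proposition~\ref{p:dense}, there is $t_1\in\frac1qP$ which is smaller than
$\varepsilon$ and invertible modulo $M_2$. Fix a wheel given by
Lemma~\ref{l:coprime}. Then $t_1d_n$ is invertible modulo $CM$.

Again by Proposition~\ref{p:dense}, there is a finite set $X\subset P$
representing all residues modulo $CM$. For any $z\in R$ with
$|z-\theta|<\varepsilon$, some $x\in X$ satisfies \eqref{eq:cong}. Thus
$z=F(x,y)$ with $y\in\mathcal U$, and $\lev(y)\le\lev(z)+O(1)$ by
\eqref{eq:lev}. So $z$ is realized with $O(\lev(z))$ edges. By compactness,
the same holds with a single constant for all
$z\in R\cap[\frac1{2q},\frac12]$.

If $0<z<\frac1{2q}$, choose $k$ with $q^kz\in[\frac1{2q},\frac12]$. Then
$\lev(q^kz)\le\lev(z)$, and $k=O(\lev(z))$ because $z\ge D^{-\lev(z)}$. Join
$k$ edges of probability $1/q$ in series with a network for $q^kz$. The case
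$z>\frac12$ follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:main}}]
By Lemma~\ref{l:easy} and duality, it suffices to show that every
$z\in\Gamma(S)$ with $z\le\frac12$ belongs to $K$. Apply Lemma~\ref{l:reduce}
with $\theta=z$. We will satisfy \eqref{eq:cong} by the choice of $t_1$ at the
primes dividing $m$, and by the choice of $x$ at the other primes.

Choose $k\ge1$ such that
\begin{equation}\label{eq:k}
k>\nu_p\bigl((q-1)M(1-z^2)\bigr)\qquad\text{for all primes }p\mid m .
\end{equation}
Let $M_1=m^k$, and let $M_2$ be the product of the primes $p\nmid Dm$ dividing
$(q-1)M$. Since $1/q\in S$, we have $q\equiv1\pmod m$. Set
\[
\kappa=(1-1/q)\,y_0\equiv0\pmod m,\qquad G(t)=t+\kappa(1-t^2).
\]
The identity $G(t)-G(t')=(t-t')(1-\kappa(t+t'))$ shows that $G$ permutes
$R/M_1R$. So the congruence $G(t)\equiv z\pmod{M_1}$ has a solution. Any
solution satisfies $qt\equiv z\pmod m$, and $z\bmod m\in E$. By
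Proposition~\ref{p:dense}, there is $t_1\in\frac1qP$ such that
\[
t_1<\varepsilon,\qquad G(t_1)\equiv z\pmod{M_1},\qquad t_1\equiv1\pmod{M_2}.
\]
Take a wheel given by Lemma~\ref{l:coprime}.

Let $p\mid m$. We have
\[
1-G(t)^2=(1-t^2)\bigl(1-\kappa(1+t)\bigr)\bigl(1+\kappa(1-t)\bigr).
\]
Together with \eqref{eq:k}, this gives $\nu_p(1-t_1^2)=\nu_p(1-z^2)$. By (i),
the prime $p$ does not divide $1-t_j^2$ for $j\ge2$. Hence $\nu_p(CM)<k$. On
the other hand, (i) gives
\[
t_1+Cy_0\equiv G(t_1)\equiv z\pmod{M_1}.
\]
So \eqref{eq:cong} holds modulo $p^{\nu_p(CM)}$ for every
$x\equiv1\pmod{M_1}$.

Now let $p\nmid Dm$ be a prime dividing $CM$. By (ii), it does not divide
$t_1d_n$. So \eqref{eq:cong} holds modulo $p^{\nu_p(CM)}$ for all $x$ in a
certain residue class modulo this prime power.

These conditions on $x\in(0,1)$ define a cell. It lies in $\Gamma(S)$, because
$x\equiv1\pmod m$. By Proposition~\ref{p:dense} it contains some $x\in P$, and
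Lemma~\ref{l:reduce} gives $z\in K$.
\end{proof}

\section{\bf Finitely generated closed classes}\label{s:closed}

The sets $B(S)$ are the finitely generated \emph{closed classes} of rational
probabilities. In this section $S$ need not be symmetric or contain a unit
fraction.

\begin{theorem}\label{th:closed}
For any nonempty finite $S\subset\Q\cap(0,1)$, there is an integer $q\ge2$
such that
\[
B(S)=K(S'),\qquad\text{where}\quad
S'=S\cup(1-S)\cup\{\tfrac1q,\,1-\tfrac1q\}.
\]
\end{theorem}

The following lemma is a consequence of Kolpakov's description of closed
classes \cite{K4}. We give a direct proof.

\begin{lemma}\label{l:unit}
The set $B(S)$ contains a unit fraction.
\end{lemma}

\begin{proof}
Let $r=a/b\in S$ be an irreducible fraction, and let $c=b-a$. In this proof,
divisibility is understood in $\Z$. Take a large $k$ with
$b^k\equiv1\pmod{ac}$, and put $N=k^2$. Let $i$ maximize
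$\binom Ni r^i(1-r)^{N-i}$. The maximum is at least $1/(N+1)$, and $0<i<N$.

The integer $b^{N-k}-a^N-c^N$ is divisible by $ac$. For $j=1,\dots,i-1$ in
turn, subtract from it $u_ja^jc^{N-j}$, with $0\le u_j<a$, so as to make it
divisible by $a^{j+1}$. Then, for $j=N-1,\dots,i+1$ in turn, subtract
$u_ja^jc^{N-j}$, with $0\le u_j<c$, so as to make it divisible by $c^{N-j+1}$.
What remains is $u_ia^ic^{N-i}$ for an integer $u_i$. With $u_0=u_N=1$, we get
\[
b^{-k}=\sum_{j=0}^Nu_j\,r^j(1-r)^{N-j}.
\]
For large $k$, the terms with $j\ne i$ add up to at most
$Nb\max(r,1-r)^N<b^{-k}$, so $u_i\ge0$. Also $b^{-k}<1/(N+1)$, so
$u_i\le\binom Ni$. For the other $j$ with $0<j<N$, we have
$u_j<b\le\binom Nj$. Hence there is a Boolean function equal to $1$ on exactly
$u_j$ vectors of weight $j$, for every $j$. It realizes $b^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:closed}}]
Take $1/q\in B(S)$. Then $S\subset S'\subset B(S)$. A composition of Boolean
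functions is a Boolean function, so $B(S')=B(S)$. It remains to apply
Theorem~\ref{th:main} to $S'$.
\end{proof}

\section{\bf On the size of networks as $q$ varies}\label{s:size}

The size of our wheel grows with $q$. Some growth is unavoidable: the constant
in Corollary~\ref{cor:q} cannot be independent of $q$. The argument below
extends the obstruction for series-parallel networks in \cite{ZLB}. For
cancellation modulo $p$ in general Boolean functions, see \cite{T}.

\begin{proposition}
For any prime $p\ge5$, there is a fraction $z=a/p^2\in(0,1)$ such that every
network over $\{\frac1p,\dots,\frac{p-1}p\}$ with reliability $z$ has at least
$\log_2p$ edges.
\end{proposition}

\begin{proof}
There are $p(p-1)$ irreducible fractions $a/p^2$ in $(0,1)$. Those realized
with at most two edges have the form $ij/p^2$ or $1-ij/p^2$, where
$1\le i\le j<p$. Since $1\cdot4=2\cdot2$, there are fewer than $p(p-1)$ of
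them. Let $z$ be one of the remaining fractions.

Consider a smallest network for $z$, with edge probabilities
$a_1/p,\dots,a_k/p$. Then $k\ge3$, and every edge lies on a path between the
terminals. Reliability is a multilinear integer polynomial in the edge
probabilities. Let $\beta$ be the coefficient of the product of all $k$
variables. Expanding the sum over sets of working edges gives $|\beta|\le2^k$.
It is known that $\beta\ne0$ whenever every edge lies on a path between the
terminals; see \cite{SC}, where $|\beta|$ is called the domination. The
integer $p^kz$ is divisible by $p$ and is congruent to $\beta a_1\cdots a_k$
modulo $p$. Hence $p\mid\beta$, and $2^k\ge p$.
\end{proof}

I was unable to answer the following questions.
\begin{enumerate}
\item Is $N(S)=B(S)$ for every symmetric $S$, even if it contains no unit
fraction?
\item What is $N(\{r\})$ for a single rational number $r$?
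\item How fast does the best constant in Corollary~\ref{cor:q} grow with $q$?
\end{enumerate}

\end{document}
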